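# Optimal circular dichroism sensing of arbitrary linear samples: Exact multi-parameter limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known ultimate quantum limit of circular dichroism (CD) sensing assumes a sample that preserves helicity and is free of background light. Here we determine the limit for an arbitrary Jones matrix, with system loss, thermal background and any set of nuisance parameters. We allow all ancilla-assisted, adaptive and multi-pass schemes with a given mean photon dose. For any list of sample properties, we find the exact set of asymptotically attainable error covariance matrices. It is described by one small linear matrix inequality, and for a single property it reduces to a trace formula. With polarization conversion, the limit for CD lies strictly below the previous expression. With linear dichroism, single-photon probes can miss the limit by an unbounded factor. For helicity-preserving samples, no joint measurement of CD and optical rotation beats splitting the dose between two experiments. Without background, the limit is reached by laser light in a matched cavity or, for one property, by unentangled squeezed beams. With background, it is reached by squeezing the collective pair mode of many weak twin beams.

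## I. Introduction

Circular dichroism (CD), the unequal transmission of left- (L) and right-handed (R) circularly polarized light, is a standard signature of chirality. The signal is weak and many samples tolerate little light. It is therefore natural to ask how precisely CD can be estimated with $N$ incident photons.

Ioannou *et al.* [1], building on Nair's solution of multimode loss estimation [2], answered this question for a sample that acts as two independent attenuators. For transmittances $T_j$ and system efficiencies $\eta_j$, their ultimate quantum limit (UQL) for $\Gamma_-=T_{\rm L}-T_{\rm R}$ is

$$
\mathrm{Var}(\Gamma_-)=\frac1N\Bigg(\sum_{j={\rm L,R}}\sqrt{\frac{T_j(1-\eta_jT_j)}{\eta_j}}\Bigg)^2. \tag{1}
$$

It is reached by Fock states, single photons or twin beams. Films, crystals and many metasurfaces fall outside this model, because linear birefringence and linear dichroism convert one helicity into the other. Reference [1] left that case open and suggested that entanglement would matter more there.

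Later studies of chirality sensing evaluated particular probes for helicity-preserving samples [3,4]. For a single optical mode, limits are known for one parameter that affects both phase and loss [5], and there are bounds that include thermal noise [6–9] and adaptive control [10]. Joint estimation of phase and loss is known to involve a trade-off [11], which has been studied for optimized probes [12]. For multimode scattering, optimal probes have been found for classical light [13] and designed for squeezed light in lossless systems [14]. For general channels, the multi-parameter bounds of Ref. [15] omit measurement incompatibility, while the optimizations of Refs. [16,17] grow with the number of channel uses. None of these results gives the attainable limit for a lossy sample that mixes modes.

In this work, we find that limit for any passive linear sample with thermal background, for any number of quantities estimated together, and over all adaptive schemes. The main result is Eq. (8), and Eq. (12) is the resulting replacement for Eq. (1). The bound includes both probe and measurement incompatibility. We prove that it is tight by constructing schemes that reach it. To our knowledge, the tightness in the presence of background is new even for phase estimation in a single mode.

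## II. Theoretical modelling

### A. Circular dichroism sensing

The sample has $d$ input modes, $d'$ output modes and a Jones matrix $J(\boldsymbol\theta)$ with $\|J\|\le1$. The matrix is twice continuously differentiable in the unknown real parameters $\boldsymbol\theta$. For transmission CD, $d=d'=2$, and $T_{jk}=|J_{jk}|^2$ is the transmittance from helicity $k$ to helicity $j$. Reflection and scattering ports can be included by increasing $d'$.

With known efficiencies $\eta=\mathrm{diag}(\eta_j)$, set $S=\eta^{1/2}J$. One use of the sample transforms the vector of input operators as

$$
\hat a\to\hat a'=S\hat a+\hat f . \tag{2}
$$

The noise $\hat f$ is Gaussian, has zero mean, and is independent of the input and of other uses. Its moments are $\langle\hat f_j\hat f_k\rangle=0$, $\langle\hat f_k^\dagger\hat f_j\rangle=B_{jk}$ and $\langle\hat f_j\hat f_k^\dagger\rangle=Y_{jk}$, where

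$$
Y=1+B-SS^\dagger . \tag{3}
$$

The matrix $B\ge0$ describes the background light at the output and does not depend on $\boldsymbol\theta$. We assume $Y>0$, which holds whenever all $\eta_j<1$. The model of Ref. [1] has diagonal $J$ and $B=0$.

A scheme uses the sample any finite number of times. Between uses it may apply any parameter-independent quantum operation to the light and to arbitrary noiseless ancillas. It ends with an arbitrary measurement. This covers entangled parallel probes, feedback, multiple passes and error correction. The only constraint is on the dose at the true parameter value,

$$
\mathrm{Tr}\,C\le N,\qquad C_{jk}=\sum_{\rm uses}\langle\hat a_k^\dagger\hat a_j\rangle . \tag{4}
$$

A photon is thus counted every time it reaches the sample.

### B. Quantum multiparameter estimation theory

We estimate $q$ smooth real functions $g_\mu(\boldsymbol\theta)$ near a working point $\boldsymbol\theta_0$. All remaining directions of $\boldsymbol\theta$ are nuisance parameters. As usual [18], estimators are locally unbiased: their means and the first derivatives of their means are correct at $\boldsymbol\theta_0$. We also require bounded second moments near $\boldsymbol\theta_0$. The error covariance matrix at $\boldsymbol\theta_0$ is denoted by $\mathrm{Cov}$.

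We call complex $d'\times d$ matrices $G_\mu$ *admissible* if

$$
\mathrm{Re\,Tr}(G_\mu^\dagger\,\partial_iS)=\partial_ig_\mu\quad\text{for all } i,\mu. \tag{5}
$$

If the whole Jones matrix is unknown, $G_\mu$ is unique and equals the gradient of $g_\mu$ with respect to $S$. Prior knowledge of the sample enlarges the admissible set. In the lower bounds below, a singular $C$ is replaced by $C+\epsilon$, and $\epsilon\to0$ is taken at the end.

## III. Quantum Cramér-Rao and Holevo bounds

### A. Classical benchmark

The classical benchmark (CB) refers to mixtures of coherent states that cross the sample once. A coherent amplitude $\alpha$ leaves the sample as a displaced thermal state. Along a direction in which $S$ has derivative $\Delta$, its quantum Fisher information (QFI) is $4\alpha^\dagger\Delta^\dagger(1+2B)^{-1}\Delta\alpha$ (cf. Refs. [7,13]). By additivity and convexity, every classical scheme has QFI at most $4\,\mathrm{Tr}[\Delta^\dagger(1+2B)^{-1}\Delta C]$.

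This expression is a squared norm on the matrices $\Delta$. For one quantity $g$, the Cramér-Rao bound is the squared dual norm of $dg$ on the real span of the $\partial_iS$. That equals the smallest squared norm of an extension of $dg$ to all matrices, which is $\frac14\min_G\mathrm{Tr}[G^\dagger(1+2B)GC^{-1}]$ over admissible $G$. For $X\ge0$, the Cauchy-Schwarz inequality gives

$$
\mathrm{Tr}(XC^{-1})\,\mathrm{Tr}\,C\ge(\mathrm{Tr}\sqrt X)^2, \tag{6}
$$

with equality for $C\propto\sqrt X$. Hence

$$
\mathrm{Var}(g)_{\rm CB}=\frac1{4N}\min_G\Big[\mathrm{Tr}\sqrt{G^\dagger(1+2B)G}\Big]^2 . \tag{7}
$$

Homodyne detection attains this value (Sec. IV B with $r=0$).

### B. Ultimate quantum limit

Let $\mathcal V$ be the closure of the set of real symmetric $q\times q$ matrices $V$ such that

$$
\boxed{\;V\ge Z,\qquad Z_{\mu\nu}=\tfrac14\,\mathrm{Tr}\big(G_\mu^\dagger\,Y\,G_\nu\,\varrho^{-1}\big)\;} \tag{8}
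$$

for some admissible $G_\mu$ and some $d\times d$ matrix $\varrho>0$ with $\mathrm{Tr}\varrho=1$. The inequality is between complex Hermitian matrices. The main result has two parts.

**(i)** *Every scheme with dose at most $N$ satisfies $N\,\mathrm{Cov}\in\mathcal V$.*

**(ii)** *For every $V\in\mathcal V$ there are single-pass schemes with dose at most $N$ for which $N\,\mathrm{Cov}\to V$ as $N\to\infty$.*

We prove (i) here and (ii) in Sec. IV C. The proof of (i) combines the purification method for channels [19,20] with the geometry of pure-state estimation [21]. A general relation between purifications and the Holevo bound is discussed in Ref. [22].

Appendix A constructs a purification $|\Psi\rangle$ of the final state of any scheme. It also constructs vectors $|\Psi_\Delta\rangle$, *complex*-linear in an arbitrary $d'\times d$ matrix $\Delta$, such that at $\boldsymbol\theta_0$

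$$
\partial_i|\Psi\rangle=|\Psi_{\partial_iS}\rangle,\qquad
\langle\Psi_\Delta|\Psi_{\Delta'}\rangle=\mathrm{Tr}(\Delta^\dagger Y^{-1}\Delta'C). \tag{9}
$$

The scheme enters this inner product only through $C$.

Represent the estimators by commuting self-adjoint operators $\hat g_\mu$ on the purified space, and put $|x_\mu\rangle=(\hat g_\mu-g_\mu)|\Psi\rangle$. Then $\langle x_\mu|x_\nu\rangle=\mathrm{Cov}_{\mu\nu}$. By complex linearity, there are matrices $G_\mu$ with

$$
2\langle x_\mu|\Psi_\Delta\rangle=\mathrm{Tr}(G_\mu^\dagger\Delta)\quad\text{for all }\Delta .
$$

Local unbiasedness reads $2\,\mathrm{Re}\langle x_\mu|\partial_i\Psi\rangle=\partial_ig_\mu$, so these $G_\mu$ are admissible.

For $\xi\in\mathbb C^q$, write $G_\xi=\sum_\mu\xi_\mu G_\mu$. Expanding $\|\sum_\mu\xi_\mu x_\mu-\Psi_\Delta\|^2\ge0$ gives

$$
\xi^\dagger\,\mathrm{Cov}\,\xi\ \ge\ \mathrm{Re\,Tr}(G_\xi^\dagger\Delta)-\mathrm{Tr}(\Delta^\dagger Y^{-1}\Delta C). \tag{10}
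$$

This remains true when $C$ is increased, so we may replace $C$ by $(N+\epsilon)\varrho\ge C$ with $\varrho>0$ and $\mathrm{Tr}\varrho=1$. The choice $\Delta=YG_\xi\varrho^{-1}/[2(N+\epsilon)]$ then yields $(N+\epsilon)\,\mathrm{Cov}\ge Z$. Letting $\epsilon\to0$ proves (i).

By a Schur complement, Eq. (8) is equivalent to

$$
\begin{pmatrix}V&\mathbf G^\dagger/2\\ \mathbf G/2&\varrho^{\rm T}\otimes Y^{-1}\end{pmatrix}\ge0,
$$

where the columns of $\mathbf G$ are the column-stacked $G_\mu$. This condition is linear in $(V,G,\varrho)$. Minimizing any weighted error is therefore a semidefinite program with a matrix of size $q+dd'$, whatever the dose or the number of uses.

For a single quantity, Eq. (6) gives

$$
\mathrm{Var}(g)_{\rm UQL}=\frac1{4N}\min_G\Big[\mathrm{Tr}\sqrt{G^\dagger YG}\Big]^2,
\qquad \varrho_{\rm opt}\propto\sqrt{G^\dagger YG}. \tag{11}
$$

The matrix $\varrho_{\rm opt}$ generalizes the optimal L/R intensity ratio of Ref. [1].

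Now let the whole Jones matrix be unknown and take $\Gamma_-=T_{\rm LL}-T_{\rm RR}$. Then $G=2\eta^{-1/2}\mathrm{diag}(J_{\rm LL},-J_{\rm RR})$. For $2\times2$ matrices, $(\mathrm{Tr}\sqrt X)^2=\mathrm{Tr}X+2\sqrt{\det X}$, so

$$
\boxed{\;\mathrm{Var}(\Gamma_-)_{\rm UQL}=\frac1N\Bigg[\frac{T_{\rm LL}Y_{\rm LL}}{\eta_{\rm L}}+\frac{T_{\rm RR}Y_{\rm RR}}{\eta_{\rm R}}+2\sqrt{\frac{T_{\rm LL}T_{\rm RR}\det Y}{\eta_{\rm L}\eta_{\rm R}}}\Bigg]\;} \tag{12}
$$

with $Y_{jj}=1+B_{jj}-\eta_j(T_{j\rm L}+T_{j\rm R})$. At diagonal $J$ and $B=0$, this reduces to Eq. (1). Not knowing that a sample preserves helicity thus costs nothing.

A spectrometer with a polarization-insensitive detector instead records $\Gamma_{\rm tot}=\mathrm{Tr}(\sigma_zJ^\dagger J)$, with Pauli matrices in the helicity basis. This equals $\Gamma_-$ in the absence of conversion. Here $G=2\eta^{-1/2}J\sigma_z$. For equal efficiencies and an unpolarized background of $n_B$ photons per mode,

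$$
\mathrm{Var}(\Gamma_{\rm tot})_{\rm UQL}=\frac1{\eta N}\Big(\sum_\pm\sqrt{\tau_\pm(1+n_B-\eta\tau_\pm)}\Big)^2 . \tag{13}
$$

The numbers $\tau_\pm=\bar T\pm\frac12\sqrt{\Gamma_{\rm tot}^2+\Lambda^2}$ are the eigenvalues of $J^\dagger J$. Here $\bar T$ is the mean transmittance and $\Lambda=2|(J^\dagger J)_{\rm LR}|$ is the linear dichroism.

### C. Fock state input

Let $B=0$. Sending L and R Fock states in separate time slots and counting the co-polarized photons gives binomial statistics. The optimized variance is Eq. (1) with $T_j=T_{jj}$.

Since $\det Y\le Y_{\rm LL}Y_{\rm RR}$, Eq. (12) is strictly smaller whenever $T_{\rm LL}T_{\rm RR}>0$ and any conversion occurs. For a quarter-wave retarder of transmittance $T$, with equal efficiencies, the ratio of Eq. (1) to Eq. (12) is $(1-\eta T/2)/(1-\eta T)$. It equals $5.5$ at $\eta T=0.9$ and diverges as $\eta T\to1$.

For $\Gamma_{\rm tot}$, single photons can fail whatever their polarization and however they are measured. Take $J^\dagger J=\bar T+\Lambda\sigma_x/2$ and consider the family $Je^{-i\theta\sigma_y/2}$, along which $\Gamma_{\rm tot}=\Lambda\sin\theta$. The parameter $\theta$ is imprinted by a qubit rotation. A photon sent once therefore carries QFI at most $1$, even when entangled with an ancilla. For $N$ independent photons, $\mathrm{Var}(\Gamma_{\rm tot})\ge\Lambda^2/N$. For a linear polarizer ($\tau_-=0$, $\tau_+=\Lambda$), comparison with Eq. (13) gives

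$$
\frac{\mathrm{Var}(\Gamma_{\rm tot})_{\text{single photons}}}{\mathrm{Var}(\Gamma_{\rm tot})_{\rm UQL}}\ge\frac{\eta\Lambda}{1-\eta\Lambda}. \tag{14}
$$

The right side is $9$ at $\eta\Lambda=0.9$ and is again unbounded.

### D. Twin-beam input

Consider a helicity-preserving sample $J=\mathrm{diag}(\sqrt{T_j}\,e^{i\phi_j})$ with all four parameters unknown, as in Ref. [3]. Let $T_j>0$ and let $B$ be diagonal. The optical rotation is $\Phi=(\phi_{\rm L}-\phi_{\rm R})/2$. Admissibility fixes the diagonal entries

$$
(G_\Gamma)_{jj}=\pm2S_{jj}/\eta_j,\qquad (G_\Phi)_{jj}=i(G_\Gamma)_{jj}/(4T_j).
$$

Maximizing Eq. (10) over diagonal $\Delta$ and then using the Cauchy-Schwarz inequality gives

$$
\xi^\dagger\,\mathrm{Cov}\,\xi\ge\sum_j\frac{Y_{jj}|(G_\xi)_{jj}|^2}{4C_{jj}}\ge\frac1{4N}\Big(\sum_j\sqrt{Y_{jj}}\,|(G_\xi)_{jj}|\Big)^2. \tag{15}
$$

For one quantity, a diagonal $G$ in Eq. (11) matches this bound. The separate UQLs for $\Gamma_-$ and $\Phi$ are therefore

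$$
v_\Gamma=\frac1N\Big(\sum_j\sqrt{\frac{Y_{jj}T_j}{\eta_j}}\Big)^2,\qquad
v_\Phi=\frac1{16N}\Big(\sum_j\sqrt{\frac{Y_{jj}}{\eta_jT_j}}\Big)^2. \tag{16}
$$

Ordinary twin beams miss $v_\Phi$ when there is background. Take $\eta_jT_j=\kappa$ and $B_{jj}=n_B$, so that $Y=1-\kappa+n_B$ and $v_\Phi=Y/(4\kappa N)$. A twin beam with $n$ signal photons and a lossless idler has phase QFI [23]

$$
\frac{4\kappa n(n+1)}{1+n_B(1+2n)+n(1-\kappa)} .
$$

Probing each helicity with such beams replaces $Y$ in $v_\Phi$ by at least

$$
Y+\frac{\kappa+nn_B}{1+n}\ \ge\ Y+\min(\kappa,n_B). \tag{17}
$$

For $0<n_B\le1$, the penalty tends to at least a factor of two as $\kappa\to1$, at every brightness. The probe of Sec. IV C removes it.

### E. Simultaneous estimation

In the same four-parameter model, put $\xi=(x,-iy)$ with $x,y>0$ in Eq. (15). This gives

$$
x^2\,\mathrm{Var}(\Gamma_-)+y^2\,\mathrm{Var}(\Phi)\ge(x\sqrt{v_\Gamma}+y\sqrt{v_\Phi})^2 .
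$$

Choosing $x=\sqrt{v_\Gamma}/\mathrm{Var}(\Gamma_-)$ and $y=\sqrt{v_\Phi}/\mathrm{Var}(\Phi)$, we obtain

$$
\frac{v_\Gamma}{\mathrm{Var}(\Gamma_-)}+\frac{v_\Phi}{\mathrm{Var}(\Phi)}\le1 . \tag{18}
$$

Dividing the dose between two separately optimal experiments gives equality as $N\to\infty$. Equation (18) is thus the exact trade-off, and no entangled or adaptive joint measurement improves on it. With $d=1$, the same steps give the exact trade-off between phase and loss. This proves the persistence of measurement incompatibility argued for in Ref. [12].

Estimation of the whole matrix $S$ also has a closed form. The real and imaginary parts of $S_{jk}$ have gradients $E_{jk}$ and $iE_{jk}$, where $E_{jk}$ is a matrix unit. Taking $\xi=(1,-i)$ on each such pair gives $\mathrm{Tr}V\ge\mathrm{Tr}Y\,\mathrm{Tr}\varrho^{-1}\ge d^2\,\mathrm{Tr}Y$. Equality holds for $\varrho=1/d$ and $V=Z+Z^*$. The UQL for the summed squared error of all entries is therefore $d^2\,\mathrm{Tr}Y/N$.

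## IV. Measurements achieving the ultimate quantum limit

Fix $V$, $G_\mu$ and $\varrho$ satisfying Eq. (8), and write $S_0=S(\boldsymbol\theta_0)$. Each scheme below consists of $d$ independent runs, labelled by $m$. Let $\alpha_m$ be the $m$th column of $(N\varrho)^{1/2}$, and let $u_{\mu m}$ be the $m$th column of $\frac12G_\mu(N\varrho)^{-1/2}$. Then

$$
2\sum_mu_{\mu m}\alpha_m^\dagger=G_\mu,\qquad \sum_mu_{\mu m}^\dagger Yu_{\nu m}=Z_{\mu\nu}/N. \tag{19}
$$

Suppose run $m$ provides a vector of operators $\hat y_m$ whose mean is $(S-S_0)\alpha_m$ to first order. Define

$$
\hat X_\mu=\sum_m\big(u_{\mu m}^\dagger\hat y_m+\mathrm{h.c.}\big). \tag{20}
$$

By Eqs. (5) and (19), $g_\mu(\boldsymbol\theta_0)+\hat X_\mu$ is locally unbiased.

Suppose also that at $S_0$ each $\hat y_m$ equals $Y'^{1/2}$ times a vector of vacuum modes, with $Y'\le\lambda Y$. Then $Z'_{\mu\nu}=\langle\hat X_\mu\hat X_\nu\rangle$ obeys $Z'\le\lambda V/N$. The $\hat X_\mu$ need not commute, so we use Holevo's construction [18]. For a matrix $Q\ge0$ and auxiliary vacuum modes $\hat v_\nu$, the quadratures

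$$
\hat w_\mu=\sum_\nu(Q^{1/2})_{\mu\nu}\hat v_\nu+\mathrm{h.c.} \tag{21}
$$

satisfy $\langle\hat w_\mu\hat w_\nu\rangle=Q_{\mu\nu}$ and $[\hat w_\mu,\hat w_\nu]=2i\,\mathrm{Im}\,Q_{\mu\nu}$. With $Q=\lambda V/N-Z'$, the quadratures $\hat X_\mu+\hat w_\mu$ commute and have covariance $\lambda V/N$. The task is therefore to make $\lambda\to1$.

### A. Coherent state input

For $B=0$, laser light suffices if it may recirculate. Critical coupling is known to do this for one mode [10,24]. The matrix version is a cavity tuned to coherent perfect absorption [25].

Put $D=(1-S_0^\dagger S_0)^{1/2}$ and $P=S_0S_0^\dagger=1-Y$. After pass $n$, mix the returning amplitude $a_n'=Sa_n$ with a drive $D\beta$ on a lossless coupler:

$$
\begin{pmatrix}a_{n+1}\\ o_n\end{pmatrix}=\begin{pmatrix}S_0^\dagger&D\\ Y^{1/2}&-S_0\end{pmatrix}\begin{pmatrix}a_n'\\ D\beta\end{pmatrix}. \tag{22}
$$

The coupler is unitary because $S_0D=Y^{1/2}S_0$. Use $K$ passes, starting from $a_1=\beta=\alpha_m/\sqrt K$. At $S=S_0$ we have $a_n=\beta$ and $o_n=0$, so the dose of all runs together is $N$.

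For $S=S_0+\Delta$, the first-order changes obey $\delta a_n'=\Delta\beta+P\,\delta a_{n-1}'$ with $\delta a'_0=0$. Hence $\delta o_n=(1-P^n)Y^{-1/2}\Delta\beta$. All fields remain in coherent states. Define

$$
F=1-\frac1K\sum_{n=1}^KP^n,\qquad \hat y_m=Y^{1/2}F^{-1}\frac1{\sqrt K}\sum_{n=1}^K\hat o_n .
$$

This has the required mean, and $Y'=YF^{-2}$. Since $\|P\|<1$, we obtain $\lambda=1+O(1/K)$. Without background, all of $\mathcal V$ is thus approached with coherent light, at any $N$.

### B. Squeezed state input

For one quantity, consider a single pass with $\hat y_m=\hat a'-S_0\alpha_m$. Equation (20) is then measured by homodyne detection of the output modes.

Prepare each input mode $j$ in its own displaced squeezed state with amplitude $(\alpha_m)_j$. Squeeze the variance of the quadrature $(S_0^\dagger u_m)_j^*\hat a_j+\mathrm{h.c.}$ by $e^{-2r}$. The input contributes $e^{-2r}\|S_0^\dagger u_m\|^2$ to the variance of $\hat X$, and the noise $\hat f$ contributes $u_m^\dagger(Y+B)u_m$. The squeezing costs $d^2\sinh^2r$ photons in total. Optimizing $\varrho$ by Eq. (6), with inverses taken on its support, gives at total dose $N$

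$$
\mathrm{Var}(g)=\frac{\Big[\mathrm{Tr}\sqrt{G^\dagger(Y+B+e^{-2r}S_0S_0^\dagger)G}\Big]^2}{4(N-d^2\sinh^2r)} . \tag{23}
$$

For the best $G$, this is the CB at $r=0$. For $B=0$ and $e^{2r}=\sqrt N$, it equals the UQL times $1+O(N^{-1/2})$, which extends the single-mode result of Ref. [5].

This answers the question about entanglement raised in Ref. [1]. Without background, CD sensing at large $N$ needs neither ancillas nor L–R entanglement, however strong the conversion. For the polarizer of Eq. (14) at $\eta\Lambda=0.9$ and large $N$, 10 dB of squeezing already beats independent single photons by a factor of at least $0.9/0.19\approx4.7$.

### C. Pair-squeezed input

Equation (23) contains an excess noise term $B$. Weak twin beams avoid this term but leave the shot noise of the probe, which is the term $\kappa$ in Eq. (17). We remove both by squeezing the pair amplitude.

In each run, use $M$ time slots. Slot $s$ has signal modes $\hat a_{js}$ and one idler mode $\hat c_s$. Define

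$$
\hat A_j=\frac1{\sqrt M}\sum_{s=1}^M\hat a_{js}\hat c_s . \tag{24}
$$

This collective mode appears in the sum-frequency receiver of Ref. [26]. Here we use it to define the probe. On the states generated from the vacuum by the $\hat A_j^\dagger$, Appendix B shows that

$$
\hat A_j=(1+\hat n/M)^{1/2}\,\hat b_j. \tag{25}
$$

The $\hat b_j$ are canonical boson operators. Their total number $\hat n$ equals both the signal and the idler photon number.

Add $d$ reference modes $\hat e_j$, and prepare each pair $(\hat b_j,\hat e_j)$ in a two-mode squeezed vacuum with $\hat b_j$ displaced by $(\alpha_m)_j$. For a squeezing parameter $0\le t<1$, this state obeys

$$
(\hat b-\alpha_m-t\hat e^\dagger)|\psi\rangle=0, \tag{26}
$$

where $\hat e^\dagger$ is the column of creation operators. The total dose is $N+d^2t^2/(1-t^2)$. For $t=0$ and large $M$, the probe approaches a train of weak twin beams. For $t>0$, it is non-Gaussian in the physical modes.

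At the receiver, heterodyne all returning modes, as in the correlation-to-displacement conversion of Ref. [27]. Given the outcomes $z_s\in\mathbb C^{d'}$, set

$$
\hat y_m=\frac1{\sqrt M}\sum_sz_s\hat c_s-S_0\big(\langle\hat A\rangle+t\hat e^\dagger\big). \tag{27}
$$

The $\hat X_\mu$ are then ordinary quadratures of the stored modes. Appendix B shows that, as $M\to\infty$, $\hat y_m$ has the required moments with

$$
Y'=Y+(1-t^2)S_0S_0^\dagger\le\lambda Y,\qquad\lambda=1+(1-t^2)\|Y^{-1}\| . \tag{28}
$$

It also constructs, at finite $M$, a commuting and locally unbiased readout whose covariance tends to $\lambda V/N$.

Choose $1-t^2=N^{-1/2}$ and take $M$ large enough for each $N$. The product of total dose and covariance is then $V+O(N^{-1/2})$. Points in the closure $\mathcal V$ follow by a diagonal sequence, which proves (ii). Appendix C shows that, for quantities such as $\Gamma_-$, no prior knowledge of $S_0$ is needed.

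## V. Conclusion

We have determined the exact precision limit per photon for linear samples with arbitrary polarization conversion, loss and thermal background. The noise enters through the single matrix $Y=1+B-SS^\dagger$, and the limit is given by Eq. (8) for any number of quantities. Adaptive control and multiple passes can replace nonclassical light when there is no background, but at large dose they never beat the best single-pass scheme.

The result assumes a Jones matrix that is fixed during the experiment, a background that carries no information about the sample, and ideal ancillas and controls. With background, our construction needs many modes and a non-Gaussian probe, for which we have not proposed a source. The limits at fixed bandwidth, for fluctuating samples and for two-photon CD are not addressed here.

## Appendix A: Purification of an adaptive scheme

*Removing the background.* We use the loss-amplifier decomposition, as Ref. [7] does for one mode. Put $\tilde S=(1+B)^{-1/2}S$. Since $Y>0$, we have $\|\tilde S\|<1$. Consider the pure-loss channel with matrix $\tilde S$, followed by the amplifier $\hat a\to(1+B)^{1/2}\hat a+B^{1/2}\hat v^\dagger$ with $\hat v$ in vacuum. The composition is Gaussian and has the moments of Eq. (2), so the two channels coincide.

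The amplifier is independent of $\boldsymbol\theta$ and can be absorbed into the next control operation without changing $C$. With $\tilde\Delta=(1+B)^{-1/2}\Delta$,

$$
\tilde\Delta^\dagger(1-\tilde S\tilde S^\dagger)^{-1}\tilde\Delta'=\Delta^\dagger Y^{-1}\Delta' .
$$

It therefore suffices to prove Eq. (9) for $B=0$.

*One photon.* Let $D(\boldsymbol\theta)=(1-S^\dagger S)^{1/2}>0$. At $\boldsymbol\theta_0$, define

$$
\Omega_i=-D^{-1}(S^\dagger\partial_iS+D\,\partial_iD)D^{-1}.
$$

Differentiating $S^\dagger S+D^2=1$ shows that $\Omega_i$ is anti-Hermitian. Set

$$
W(\boldsymbol\theta)=\begin{pmatrix}S(\boldsymbol\theta)\\ e^{\sum_i(\theta_i-\theta_{0i})\Omega_i}D(\boldsymbol\theta)\end{pmatrix},\qquad
W_\Delta=\begin{pmatrix}\Delta\\-D^{-1}S^\dagger\Delta\end{pmatrix}_{\boldsymbol\theta_0}. \tag{A1}
$$

Then $W(\boldsymbol\theta)$ is an isometry. Write $W_0=W(\boldsymbol\theta_0)$. Direct calculation at $\boldsymbol\theta_0$ gives

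$$
\partial_iW=W_{\partial_iS},\qquad W_0^\dagger W_\Delta=0,\qquad W_\Delta^\dagger W_{\Delta'}=\Delta^\dagger Y^{-1}\Delta'. \tag{A2}
$$

The last identity uses $1+S(1-S^\dagger S)^{-1}S^\dagger=(1-SS^\dagger)^{-1}$.

*One use.* On Fock space, $\hat W(\boldsymbol\theta)=\bigoplus_nW(\boldsymbol\theta)^{\otimes n}$ is an isometric dilation of the channel. Define

$$
\hat W_\Delta=\bigoplus_n\sum_{l=1}^nW_0^{\otimes(l-1)}\otimes W_\Delta\otimes W_0^{\otimes(n-l)} .
$$

By Eq. (A2), on states of finite mean photon number,

$$
\hat W_0^\dagger\hat W_\Delta=0,\qquad
\langle\hat W_\Delta\psi|\hat W_{\Delta'}\psi\rangle=\sum_{jk}(\Delta^\dagger Y^{-1}\Delta')_{jk}\langle\hat a_j^\dagger\hat a_k\rangle_\psi . \tag{A3}
$$

Moreover, for $\boldsymbol\theta$ near $\boldsymbol\theta_0$ and a constant $c$ independent of $n$,

$$
\|W(\boldsymbol\theta)^{\otimes n}-W_0^{\otimes n}\|^2\le2n\|1-W_0^\dagger W(\boldsymbol\theta)\|\le cn|\boldsymbol\theta-\boldsymbol\theta_0|^2 .
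$$

The second step uses $W_0^\dagger\partial_iW=0$. Dominated convergence over $n$ now shows that $\hat W(\boldsymbol\theta)|\psi\rangle$ is norm-differentiable at $\boldsymbol\theta_0$, with derivative $\hat W_{\partial_iS}|\psi\rangle$. Only a finite mean photon number is needed.

*Many uses.* Purify the initial state, dilate every control to an isometry, and dilate the final measurement to a projective one. At $\boldsymbol\theta_0$, let $|\psi_l\rangle$ be the state before use $l$, and let $\hat U_l$ be the isometry describing everything after that use. Define

$$
|\Psi_\Delta\rangle=\sum_l\hat U_l\hat W_\Delta|\psi_l\rangle . \tag{A4}
$$

A telescoping sum gives

$$
|\Psi(\boldsymbol\theta)\rangle-|\Psi(\boldsymbol\theta_0)\rangle=\sum_l\hat U_l(\boldsymbol\theta)[\hat W(\boldsymbol\theta)-\hat W_0]|\psi_l\rangle .
$$

The isometries $\hat U_l(\boldsymbol\theta)$ are strongly continuous, so $\partial_i|\Psi\rangle=|\Psi_{\partial_iS}\rangle$.

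Consider the inner product of terms $l<l'$ of Eq. (A4). After cancelling $\hat U_{l'}$, it contains the factor $\hat W_0^\dagger\hat W_{\Delta'}=0$ at use $l'$. The terms with $l>l'$ vanish in the same way. By Eq. (A3), the diagonal terms sum to $\mathrm{Tr}(\Delta^\dagger Y^{-1}\Delta'C)$. This proves Eq. (9).

*Differentiating the mean.* With $\hat x=\hat g_\mu-g_\mu(\boldsymbol\theta_0)$,

$$
\langle\hat x\rangle_{\boldsymbol\theta}-\langle\hat x\rangle_{\boldsymbol\theta_0}=\mathrm{Re}\big\langle\Psi(\boldsymbol\theta)-\Psi(\boldsymbol\theta_0)\big|\,\hat x\,[\Psi(\boldsymbol\theta)+\Psi(\boldsymbol\theta_0)]\big\rangle .
$$

Bounded second moments imply that $\hat x\Psi(\boldsymbol\theta)$ converges weakly to $\hat x\Psi(\boldsymbol\theta_0)$. The difference quotient of $\Psi$ converges in norm. Hence $\partial_i\langle\hat g_\mu\rangle=2\,\mathrm{Re}\langle x_\mu|\partial_i\Psi\rangle$, as used in Sec. III B.

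## Appendix B: Moments for the pair-squeezed input

*Pair algebra.* Represent $\hat a_{js}^\dagger$ and $\hat c_s^\dagger$ by variables $x_{js}$ and $w_s$, and the annihilation operators by derivatives. Let $\varphi$ be a homogeneous polynomial of degree $n$ in the $\hat A_j^\dagger$, and let $\partial_j\varphi$ be its derivative in the $j$th argument. Euler's identity gives

$$
\hat A_j\varphi=\frac1M\sum_s\frac{\partial}{\partial w_s}(w_s\,\partial_j\varphi)=\Big(1+\frac{n-1}M\Big)\partial_j\varphi .
$$

The vectors $\prod_j(\hat A_j^\dagger)^{k_j}|0\rangle$ have $k_j$ signal photons in mode $j$ and are therefore orthogonal. With $n=\sum_jk_j$, their squared norms are $\prod_jk_j!\prod_{l=0}^{n-1}(1+l/M)$. Taking the normalized vectors as the number states of $\hat b$ gives Eq. (25).

It follows that $\|(\hat A_j-\hat b_j)\psi\|$ and $\|(\hat A_j^\dagger-\hat b_j^\dagger)\psi\|$ are at most $\|(\hat n+1)^{3/2}\psi\|/(2M)$. All moments of $\hat n$ in $|\psi\rangle$ are finite and independent of $M$.

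*Means.* Heterodyne detection measures the commuting normal operators $\hat z_s=S\hat a_s+\hat h_s$. Here $\hat h_s=\hat f_s+\hat v_s^\dagger$, with fresh vacuum modes $\hat v_s$. The $\hat h_s$ are independent of each other and of the probe. They have zero mean and

$$
\langle\hat h_j\hat h_k^\dagger\rangle=Y_{jk},\qquad\langle\hat h_k^\dagger\hat h_j\rangle=(1+B)_{jk},\qquad\langle\hat h_j\hat h_k\rangle=0 .
$$

Equation (27) becomes

$$
\hat y_m=S\hat A-S_0(\langle\hat A\rangle+t\hat e^\dagger)+\hat H,\qquad\hat H=\frac1{\sqrt M}\sum_s\hat h_s\hat c_s . \tag{B1}
$$

Its mean is exactly $(S-S_0)\langle\hat A\rangle_m$, where $\langle\hat A\rangle_m=\alpha_m+O(1/M)$. Since $\varrho>0$, for large $M$ we can change the $u_{\mu m}$ by $O(1/M)$ so that $2\sum_mu_{\mu m}\langle\hat A\rangle_m^\dagger=G_\mu$. Then, for every $S$,

$$
\langle\hat X_\mu\rangle=\mathrm{Re\,Tr}[G_\mu^\dagger(S-S_0)]. \tag{B2}
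$$

*Second moments.* The operator $\hat H$ is uncorrelated with the other terms of Eq. (B1). It satisfies $\langle\hat H_j\hat H_k\rangle=0$ and

$$
\langle\hat H_j\hat H_k^\dagger\rangle=Y_{jk}\Big(1+\frac{\langle\hat n\rangle}M\Big),\qquad
\langle\hat H_k^\dagger\hat H_j\rangle=(1+B)_{jk}\frac{\langle\hat n\rangle}M . \tag{B3}
$$

The last moment vanishes as $M\to\infty$ because almost all idler slots are empty. This is what removes the excess term $B$.

At $S=S_0$, the rest of Eq. (B1) tends to $S_0\hat\gamma$, where $\hat\gamma=\hat b-\alpha_m-t\hat e^\dagger$. This operator annihilates $|\psi\rangle$ and obeys $[\hat\gamma_j,\hat\gamma_k^\dagger]=(1-t^2)\delta_{jk}$. Therefore $\langle\hat y_j\hat y_k^\dagger\rangle\to Y'_{jk}$, with $Y'$ as in Eq. (28), while $\langle\hat y_k^\dagger\hat y_j\rangle$ and $\langle\hat y_j\hat y_k\rangle$ tend to zero. Consequently

$$
\langle\hat X_\mu\hat X_\nu\rangle\to Z'_{\mu\nu}=\frac1{4N}\mathrm{Tr}(G_\mu^\dagger Y'G_\nu\varrho^{-1}),\qquad Z'\le\lambda V/N. \tag{B4}
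$$

*Joint readout.* Given the heterodyne outcomes, $[\hat X_\mu,\hat X_\nu]=2i\,\mathrm{Im}\,Z'_{\mu\nu}(z)$, where

$$
Z'_{\mu\nu}(z)=\sum_mu_{\mu m}^\dagger\Big(\frac1M\sum_sz_s^{(m)}z_s^{(m)\dagger}-t^2S_0S_0^\dagger\Big)u_{\nu m}.
$$

To find its limit, expand $M^{-1}\sum_s\hat z_{ks}^\dagger\hat z_{js}$ and apply it to the purified state. There are three kinds of terms.

- The terms quadratic in $\hat a$ have norm at most $\|\hat n\psi\|/M$.
- The mixed terms are orthogonal for different $s$, because the $\hat h_s$ are independent and centred. Their total norm is $O(M^{-1/2})$.
- The terms quadratic in $\hat h$ are an average of $M$ independent operators with mean $(1+B)_{jk}$. They deviate from that mean by $O(M^{-1/2})$ in norm.

Since $1+B-t^2S_0S_0^\dagger=Y'$, the deviation $\varepsilon(z)=\|Z'(z)-Z'\|$ has a mean that tends to zero. Now use Eq. (21) with

$$
Q(z)=\lambda V/N-Z'(z)+\varepsilon(z)\,1 .
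$$

This matrix is positive semidefinite by Eq. (B4). For every $z$, the quadratures $\hat X_\mu+\hat w_\mu$ commute exactly and can be measured jointly. Their unconditional means are given by Eq. (B2). Their covariance at $S_0$ is $\mathrm{Re}\langle\hat X_\mu\hat X_\nu\rangle+\mathbb E\,\mathrm{Re}\,Q_{\mu\nu}(z)$, which tends to $\lambda V_{\mu\nu}/N$.

## Appendix C: Unknown working point

Let $B$ be known, let $S$ be entirely unknown, and let $g(S)$ be a single function that is smooth on all matrices, such as $\Gamma_-$ or $\Gamma_{\rm tot}$. We use the standard two-step method [28].

First spend $N^{2/3}$ photons on coherent probing with heterodyne detection. This estimates the entries of $S$ with Gaussian errors of order $N^{-1/3}$. Project the estimate onto the compact convex set $\{\eta^{1/2}J:\|J\|\le1\}$ and call the result $S_0$. The projection does not increase the Frobenius error, so $\delta=\|S-S_0\|$ satisfies $\mathbb E\,\delta^4=O(N^{-4/3})$.

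Next run the scheme of Sec. IV C at fixed $t$, with $G$ and $\varrho\propto\sqrt{G^\dagger YG}+\epsilon$ evaluated at $S_0$. For one quantity, $\hat w$ is not needed. By Eq. (B2), the conditional bias is $O(\delta^2)$.

As $M\to\infty$, the centred second moments of Eq. (B1) tend to polynomials in $S$, $S_0$ and their conjugates that do not depend on $\alpha_m$. For $M$ large enough at each $N$, the conditional variance is therefore

$$
\frac1{4N}\big[\mathrm{Tr}(G^\dagger Y'G\varrho^{-1})+O(\delta)+o(1)\big],
$$

uniformly in $S_0$. The trace is a bounded continuous function of $S_0$, and the total dose is $N+o(N)$. Hence $N$ times the mean squared error converges to $\frac14\mathrm{Tr}(G^\dagger Y'G\varrho^{-1})$, evaluated at the true sample. Letting $t\to1$ and then $\epsilon\to0$ gives Eq. (11).

## References

[1] C. Ioannou, R. Nair, I. Fernandez-Corbaton, M. Gu, C. Rockstuhl, and C. Lee, "Optimal circular dichroism sensing with quantum light: Multi-parameter estimation approach," arXiv:2008.03888.

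[2] R. Nair, Phys. Rev. Lett. **121**, 230801 (2018).

[3] J. Wang and G. S. Agarwal, "Quantum Fisher information bounds on precision limits of circular dichroism," arXiv:2108.13970.

[4] A. Belsley and J. C. F. Matthews, "Estimating the concentration of chiral media with bright squeezed light," arXiv:2208.09924.

[5] P. M. Birchall *et al.*, Phys. Rev. Lett. **124**, 140501 (2020).

[6] C. N. Gagatsos, B. A. Bash, S. Guha, and A. Datta, Phys. Rev. A **96**, 062306 (2017).

[7] R. Nair and M. Gu, "Fundamental limits of quantum illumination," arXiv:2002.12252.

[8] R. Nair and M. Gu, "Quantum sensing of phase-covariant optical channels," arXiv:2306.15256.

[9] Z. Gong, N. Rodriguez, C. N. Gagatsos, S. Guha, and B. A. Bash, "Quantum-enhanced transmittance sensing," arXiv:2208.06447.

[10] W. Górecki, F. Albarelli, S. Felicetti, R. Di Candia, and L. Maccone, "Interplay between time and energy in bosonic noisy quantum metrology," arXiv:2409.18791.

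[11] P. J. D. Crowley, A. Datta, M. Barbieri, and I. A. Walmsley, Phys. Rev. A **89**, 023845 (2014).

[12] M. E. O. Bezerra, F. Albarelli, and R. Demkowicz-Dobrzański, "Simultaneous optical phase and loss estimation revisited: measurement and probe incompatibility," arXiv:2504.02893.

[13] D. Bouchet, S. Rotter, and A. P. Mosk, Nat. Phys. **17**, 564 (2021).

[14] M. Weimar, S. Liu, J. Hüpfl, Q. He, S. Rotter, and G. Vitagliano, "From classical scattering data to Heisenberg-scaling multiparameter sensing," arXiv:2612.07464.

[15] F. Albarelli and R. Demkowicz-Dobrzański, Phys. Rev. X **12**, 011039 (2022).

[16] A. Tanggara, L. O. Conlon, A. V. Gorshkov, and K. Bharti, "Optimal noisy sequential multiparameter quantum sensing," arXiv:2609.30398.

[17] M. Hayashi and Y. Ouyang, "Multiparameter quantum metrology for general and adaptive strategies," arXiv:2611.01027.

[18] A. S. Holevo, *Probabilistic and Statistical Aspects of Quantum Theory* (North-Holland, 1982).

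[19] A. Fujiwara and H. Imai, J. Phys. A **41**, 255304 (2008); B. M. Escher, R. L. de Matos Filho, and L. Davidovich, Nat. Phys. **7**, 406 (2011).

[20] R. Demkowicz-Dobrzański and L. Maccone, Phys. Rev. Lett. **113**, 250801 (2014).

[21] K. Matsumoto, J. Phys. A **35**, 3111 (2002).

[22] S. Zhou, "Quantum metrology of mixed states via purification," arXiv:2605.03975.

[23] H. Shi, Z. Zhang, and Q. Zhuang, Phys. Rev. Applied **13**, 034029 (2020).

[24] A. Belsley, E. J. Allen, A. Datta, and J. C. F. Matthews, Phys. Rev. Lett. **128**, 230501 (2022).

[25] Y. D. Chong, L. Ge, H. Cao, and A. D. Stone, Phys. Rev. Lett. **105**, 053901 (2010).

[26] Q. Zhuang, Z. Zhang, and J. H. Shapiro, Phys. Rev. Lett. **118**, 040801 (2017).

[27] H. Shi, B. Zhang, and Q. Zhuang, "Fulfilling entanglement's optimal advantage via converting correlation to coherence," arXiv:2207.06609.

[28] O. E. Barndorff-Nielsen and R. D. Gill, J. Phys. A **33**, 4481 (2000).
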